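\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{conj}[lem]{Conjecture}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{para}[lem]{}

\newcommand{\id}{\operatorname{id}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\AR}{\textnormal{\texttt{(AR1)}}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\xra}{\xrightarrow}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{lem}

\begin{document}

\title{Finite semifree submodules and na\"{\i}ve liftings}
\author{Claude}
\date{Autonomous unpublished manuscript}

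\begin{abstract}
Nasseh, Ono, and Yoshino characterized na\"{\i}ve liftability of a DG module $N$ in
eight ways, under perfectness and Ext vanishing assumptions, by determining the
structure of an endomorphism ring over the diagonal tensor algebra. We give a short,
self-contained proof of their theorem that needs none of this structure theory. Its
main step uses no vanishing of Ext: if the obstruction to na\"{\i}ve lifting is
nilpotent, then $N$ is a homotopy retract of a DG submodule spanned by finitely many
basis elements.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Lifting problems were studied for modules by Auslander, Ding, and Solberg~\cite{ADS},
for complexes by Yoshino~\cite{Y}, and for differential graded (DG) modules by Nasseh
and Sather-Wagstaff~\cite{NS}. Much of the later work on them has been driven by the
commutative form of the \emph{Auslander-Reiten Conjecture}.

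\begin{conj}[\cite{AR}]\label{conj:AR}
Let $R$ be a commutative noetherian local ring and $M$ a finitely generated
$R$-module. If $\Ext^i_R(M,M)$ and $\Ext^i_R(M,R)$ vanish for every $i\geq 1$, then
$M$ is free.
\end{conj}

To approach this conjecture, Nasseh, Ono, and Yoshino~\cite{NOYj,NOYnaive} introduced
\emph{na\"{\i}ve lifting} of a semifree DG $B$-module $N$ along a homomorphism $A\to B$
of DG algebras; the definition is recalled in~\ref{para:naive}. They found the
obstruction to it in~\cite{NOYobs}. In~\cite{NOY} they realized the obstruction as an
element $\omega_N$ of a graded endomorphism ring $\Gamma$ over the diagonal tensor
algebra. The main result of that paper, \cite[Theorem 6.3]{NOY}, states that nine
conditions on $N$ are equivalent under a hypothesis called $\AR$, which combines
perfectness over $A$ with the vanishing of $\Ext^{\geq 1}_B(N,B)$. Among them are
na\"{\i}ve liftability, nilpotency of $\omega_N$, and being a direct summand of some
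$B^{\oplus r}$ in the derived category. Characterizations of a different kind, by
connections, are given in~\cite{NOYconn}.

\begin{para}
The proof in~\cite{NOY}, which is the only one we know of, first computes $\Gamma$. It
establishes vanishing ranges for morphisms from $N$ to DG modules built from tensor
powers of the diagonal ideal. It then describes the mapping cone of $\omega_N$ by the
octahedral axiom in a homotopy category of tensor graded DG modules. From this it
deduces that $\omega_N$ generates $\Gamma$ over $\Gamma^0$, and it finds the kernel and
cokernel of multiplication by $\omega_N$; see~\cite[Theorems 4.3, 5.1, and 5.8]{NOY}.
\end{para}

Our aim is to prove the same equivalences directly; see Theorem~\ref{thm:main}. The one
substantial implication says that if $\omega_N$ is nilpotent, then $N$ is a summand of
some $B^{\oplus r}$. We obtain it by using the two parts of $\AR$ one after the other,
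each of them once.
\begin{enumerate}[\rm(1)]
\item By perfectness, for every $n$ there is a DG submodule $P\subseteq N$, spanned by
finitely many basis elements, such that $N\to N/P$ factors through $\omega_N^n$ up to
homotopy. If $\omega_N^n=0$, then $\id_N$ factors through $P$.
\item By the vanishing of Ext, every morphism $N\to P$ factors through the free
submodule of $P$ spanned by its basis elements of degree $0$.
\end{enumerate}
Step (1) is a one-paragraph induction, and it takes the place of the computation
of~$\Gamma$. The structure theorems of~\cite{NOY} contain further information, and we
neither use nor reprove them. The only results that we quote are the two standard facts
in~\ref{para:facts}.

\begin{para}
Several ingredients come from earlier work. The descriptions of $\Gamma$ and $\omega_N$
in Section~\ref{sec:background} are those of~\cite[\S 3]{NOY}, and
Lemma~\ref{lem:obstruction} is due to Nasseh, Ono, and Yoshino~\cite{NOYobs}.
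Lemma~\ref{lem:finite} is a variant of the usual description of the terms of the bar
resolution; compare~\cite{CQ}, \cite[Proposition 2.9]{NOYres}, and~\cite[4.4]{NOY}. We
include the short proofs of all of these.

Behind step (1) is the principle that the morphism from a module to its shifted syzygy
is invertible modulo perfect complexes. It goes back to Buchweitz~\cite{B}, and Chen
and Wang~\cite{CW} use it with syzygies given by noncommutative differential forms.
Killing a morphism by enlarging a finite subobject is a familiar device in the study of
compact objects; see~\cite{K,N}. Step (2) is the DG form of the classical fact that a
module with a finite resolution by finitely generated projectives, and no higher Ext
into the ring, is projective. The same filtration argument is applied to
$N\otimes_AB$ in~\cite[Lemma 5.7]{NOY}. What we add is step (1), which allows one to
apply it to a submodule of $N$ itself.
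\end{para}

The paper is arranged in the following way. Section~\ref{sec:background} contains the
definitions. Step (1) is carried out in Section~\ref{sec:powers}. In
Section~\ref{sec:naive} we prove the main theorem and record what remains of it when no
vanishing of Ext is assumed.

\section{Background and setting}\label{sec:background}

In this section we set up notation and define the objects that appear in
Theorem~\ref{thm:main}. For the basics of DG modules we refer to~\cite{FHT,K}.

\begin{para}\label{para:setting}
DG algebras are non-negatively graded, strongly commutative DG algebras over a
commutative ring $R$, with differentials of degree $-1$. DG modules are right DG
modules. Those over a DG algebra $A$ are also regarded as left DG $A$-modules by the
Koszul sign rule. We write $\K(A)$ and $\D(A)$ for the homotopy and derived categories.
The shift $\shift X$ has $(\shift X)_j=X_{j-1}$ and differential $-\partial^X$.

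A DG $A$-module is \emph{finitely generated} if its underlying graded module is. It is
\emph{semifree} if its underlying graded module has a well-ordered homogeneous basis
$E$, called a \emph{semifree basis}, with $\partial e\in\sum_{e'<e}e'A$ for all
$e\in E$. It is \emph{perfect} if it is isomorphic in $\D(A)$ to a DG module with a
finite semifree basis.

We fix a homomorphism $A\to B$ of DG algebras such that $B$ is semifree over $A$. (The
further assumption of~\cite{NOY} that $B/A$ be positively graded is not needed.) We
also fix a DG $B$-module $N$ with a semifree basis $E$. Then $N$ is semifree over $A$:
multiply $E$ by a semifree basis of $B$ and order the products lexicographically.
\end{para}

\begin{para}\label{para:facts}
The following standard facts hold over any DG algebra $B$; see~\cite[\S\S 2--4]{K}.
\begin{enumerate}[\rm(a)]
\item If $X$ is semifree, then $\Hom_{\K(B)}(X,Y)\to\Hom_{\D(B)}(X,Y)$ is bijective for
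all $Y$. In particular, semifree DG modules that are isomorphic in $\D(B)$ are homotopy
equivalent.
\item Let $0\to X\xra{\iota}Y\xra{\pi}Z\to 0$ be an exact sequence of DG $B$-modules,
and let $\rho$ be a \emph{graded section} of $\pi$, that is, a right inverse on the
underlying graded $B$-modules. Then $w=\partial\rho-\rho\partial$ is a DG module
homomorphism $Z\to\shift X$ which, up to sign, completes $\iota$ and $\pi$ to a
triangle in $\K(B)$. Hence, in $\K(B)$, every $f\colon W\to Y$ with $\pi f=0$ factors
through $\iota$, and every $g\colon Z\to W$ with $g\pi=0$ factors through $w$.
\end{enumerate}
\end{para}

\begin{para}\label{para:Gamma}
The \emph{diagonal ideal} $J$ is the kernel of the multiplication map
$B\otimes_AB\to B$. It is a DG $(B,B)$-bimodule, with $B$ acting on the outer factors.
The \emph{diagonal tensor algebra} is $T=\bigoplus_nT^n$, where
$T^n=(\shift J)^{\otimes_Bn}$ for $n\geq 1$, $T^0=B$, and $T^n=0$ for $n<0$. Since $J$
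is non-negatively graded, $T^n$ is zero in degrees less than $n$.

Let $\Gamma^n$ be the group of homotopy classes of DG $T$-module endomorphisms of
$N\otimes_BT$ that send each $N\otimes_BT^j$ into $N\otimes_BT^{j+n}$. Here homotopies
are $T$-linear and subject to the same condition. Composition makes
$\Gamma=\bigoplus_n\Gamma^n$ a graded ring, which is the ring $\Gamma_{N\otimes_BT}$
of~\cite{NOY}.

The $T$-linear maps that satisfy this condition are exactly the maps
$x\otimes t\mapsto f(x)t$ with $f\colon N\to N\otimes_BT^n$ a $B$-linear map. By the
Leibniz rule, this correspondence respects chain maps and homotopies. We therefore
identify
\begin{equation}\label{eq:Gamma}
\Gamma^n=\Hom_{\K(B)}(N,N\otimes_BT^n).
\end{equation}
The product of $f\in\Gamma^m$ and $g\in\Gamma^n$ is then $(f\otimes_B\id_{T^n})\circ g$.
In particular, $\Gamma^0=\End_{\K(B)}(N)$ and $\Gamma^n=0$ for $n<0$.
\end{para}

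\begin{para}\label{para:omega}
As $N$ is free as a graded $B$-module, the definition of $J$ gives an exact sequence of
DG $B$-modules
\begin{equation}\label{eq:basic}
0\to N\otimes_BJ\to N\otimes_AB\xra{\pi}N\to 0,\qquad \pi(x\otimes b)=xb.
\end{equation}
It has the graded section $\rho$ given by $\rho(eb)=e\otimes b$ for $e\in E$ and
$b\in B$. Set
$$
w=\partial\rho-\rho\partial\colon N\to\shift(N\otimes_BJ)\cong N\otimes_BT^1,
$$
where the isomorphism is $x\otimes c\mapsto(-1)^{|x|}x\otimes c$, and let
$\omega_N\in\Gamma^1$ be the class of $w$. If $\partial e=\sum_{e'}e'b_{e'}$, then
\begin{equation}\label{eq:formula}
w(e)=\sum_{e'}e'\otimes_B(b_{e'}\otimes 1-1\otimes b_{e'})\quad\text{in }
\shift(N\otimes_BJ),
\end{equation}
so $\omega_N$ is the element defined in~\cite[3.12]{NOY}.

For $n\geq 0$, put $\pi_n=\pi\otimes_B\id_{T^n}$ and $w_n=w\otimes_B\id_{T^n}$:
$$
N\otimes_AT^n\xra{\ \pi_n\ }N\otimes_BT^n\xra{\ w_n\ }N\otimes_BT^{n+1}.
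$$
The sequence~\eqref{eq:basic} stays exact after applying $-\otimes_BT^n$, with graded
section $\rho\otimes_B\id_{T^n}$, and the map attached to it by~\ref{para:facts}(b) is
$w_n$. Thus, \emph{a morphism $g$ in $\K(B)$ with $g\pi_n=0$ factors through $w_n$}.
Also, the product rule in~\ref{para:Gamma} gives
\begin{equation}\label{eq:powers}
\omega_N^0=\id_N\qquad\text{and}\qquad\omega_N^{n+1}=w_n\circ\omega_N^n
\qquad\text{in }\K(B).
\end{equation}
\end{para}

\section{Powers of the obstruction}\label{sec:powers}

This section is concerned with Theorem~\ref{thm:factor}, on which the rest of the paper
depends. No Ext vanishing or boundedness condition is imposed here.

\begin{para}\label{para:finite}
Let $\F$ be the set of DG submodules of $N$ of the form $\bigoplus_{e\in E'}eB$ with
$E'\subseteq E$ finite. This set contains $0$ and is closed under finite sums.

Every $e\in E$ lies in a member of $\F$. Indeed, $\partial e$ involves only finitely
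many basis elements, all smaller than $e$. By induction along $E$ they lie in some
$P\in\F$, and then $P+eB\in\F$. Consequently, every finite subset of $N$ lies in a
member of $\F$.
\end{para}

\begin{thm}\label{thm:factor}
Assume that $B$ and $N$ are perfect over $A$. For each $n\geq 0$ there is $P\in\F$ such
that the projection $q_P\colon N\to N/P$ factors in $\K(B)$ through
$\omega_N^n\colon N\to N\otimes_BT^n$.
\end{thm}

We prove this after a lemma, which is the only place where perfectness is used.

\begin{lem}\label{lem:finite}
If $B$ and $N$ are perfect over $A$, then for each $n\geq 0$ the DG $B$-module
$N\otimes_AT^n$ is a retract in $\K(B)$ of a finitely generated DG $B$-module.
\end{lem}

\begin{proof}
The map $b\otimes b'\mapsto b\otimes b'-1\otimes bb'$ retracts $B\otimes_AB$ onto $J$
as a DG $(A,B)$-bimodule. Hence $T^{n+1}=\shift J\otimes_BT^n$ is a retract of
$\shift B\otimes_AT^n$ as a DG $(A,B)$-bimodule. By induction on $n$, it follows that
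$N\otimes_AT^n$ is a retract of the DG $B$-module
$$
N\otimes_A(\shift B)^{\otimes_An}\otimes_AB.
$$
The DG $A$-modules $N$ and $\shift B$ are semifree and perfect. By~\ref{para:facts}(a),
they are homotopy equivalent to finitely generated DG $A$-modules $U$ and $V$. Tensor
products preserve homotopy equivalences, so the displayed module is isomorphic in
$\K(B)$ to $U\otimes_AV^{\otimes_An}\otimes_AB$, which is finitely generated over $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
We use induction on $n$. For $n=0$, take $P=0$. Suppose that $q_P=g\,\omega_N^n$ in
$\K(B)$, where $P\in\F$ and $g\colon N\otimes_BT^n\to N/P$. By Lemma~\ref{lem:finite},
the morphism $g\pi_n$ factors in $\K(B)$ through a DG module homomorphism
$v\colon L\to N/P$ with $L$ finitely generated. By~\ref{para:finite}, the image of $v$
lies in $P'/P$ for some $P'\in\F$ that contains $P$. The projection
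$q\colon N/P\to N/P'$ then satisfies $qv=0$, so $qg\pi_n=0$ in $\K(B)$.
By~\ref{para:omega} we have $qg=g'w_n$ for some
$g'\colon N\otimes_BT^{n+1}\to N/P'$. Now~\eqref{eq:powers} gives
\[
q_{P'}=q\,q_P=qg\,\omega_N^n=g'w_n\,\omega_N^n=g'\omega_N^{n+1}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:retract}
Assume that $B$ and $N$ are perfect over $A$. If $\omega_N$ is nilpotent, then for some
$P\in\F$ the inclusion $P\hookrightarrow N$ has a right inverse in $\K(B)$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:factor} provides $P\in\F$ with $q_P=0$ in $\K(B)$. Since $P$ is spanned
by part of a basis, $q_P$ has a graded section. Apply~\ref{para:facts}(b) to the
sequence $0\to P\to N\to N/P\to 0$ and to $f=\id_N$.
\end{proof}

\section{Na\"{\i}ve liftings}\label{sec:naive}

We now prove the theorem of Nasseh, Ono, and Yoshino. Two more of their definitions are
needed to state it.

\begin{para}\label{para:naive}
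The semifree DG $B$-module $N$ is \emph{na\"{\i}vely liftable to $A$} if the map $\pi$
in~\eqref{eq:basic} has a right inverse that is a DG $B$-module homomorphism.
\end{para}

\begin{para}\label{para:AR}
Condition $\AR$ on the semifree DG $B$-module $N$ consists of three requirements:
\begin{enumerate}[\rm(a)]
\item $N_j=0$ for all $j<0$;
\item both $B$ and $N$ are perfect over $A$;
\item $\Hom_{\K(B)}(N,\shift^jB)=0$ for all $j\geq 1$.
\end{enumerate}
\end{para}

\begin{thm}[{\cite[Theorem 6.3]{NOY}}]\label{thm:main}
If $N$ satisfies $\AR$, then the following statements are equivalent.
\begin{enumerate}[\rm(i)]
\item $N$ is na\"{\i}vely liftable to $A$.
\item $\omega_N=0$ in $\Gamma$.
\item $\omega_N^n=0$ in $\Gamma$ for some $n\geq 1$.
\item The inclusion $\End_{\K(B)}(N)=\Gamma^0\hookrightarrow\Gamma$ is bijective.
\item $\Gamma$ is a finitely generated right $\End_{\K(B)}(N)$-module.
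\item $\Gamma^i=\Hom_{\K(B)}(N,N\otimes_BT^i)$ is zero for every $i\geq 1$.
\item $\Gamma^i=\Hom_{\K(B)}(N,N\otimes_BT^i)$ is zero for some $i\geq 1$.
\item $\Hom_{\K(B)}(N,N\otimes_B\shift J)=0$.
\item In $\D(B)$, the DG module $N$ is a direct summand of $B^{\oplus r}$ for some
integer $r\geq 0$.
\end{enumerate}
\end{thm}

The first equivalence does not depend on $\AR$, and we treat it separately.

\begin{lem}[\cite{NOYobs}]\label{lem:obstruction}
The DG module $N$ is na\"{\i}vely liftable to $A$ if and only if $\omega_N=0$.
\end{lem}

\begin{proof}
The graded sections of $\pi$ are the maps $\rho+h$, where $h\colon N\to N\otimes_BJ$ is
$B$-linear of degree $0$. Such a section commutes with the differentials if and only if
$w=-\partial h+h\partial$. Since the differential of $\shift(N\otimes_BJ)$ is
$-\partial$, this equation says exactly that $h$ is a null homotopy of $w$.
\end{proof}

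\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:obstruction}, it suffices to establish the two chains
\begin{gather*}
\text{(ii)}\implies\text{(iii)}\implies\text{(ix)}\implies\text{(vi)}\implies
\text{(viii)}\implies\text{(ii)},\\
\text{(vi)}\implies\text{(iv)}\implies\text{(v)}\implies\text{(vii)}\implies\text{(iii)}.
\end{gather*}

(iii)$\implies$(ix): By Corollary~\ref{cor:retract}, the inclusion of some $P\in\F$ has
a right inverse $s\colon N\to P$ in $\K(B)$. Let $F\subseteq P$ be spanned by the basis
elements of $P$ of degree $0$. These are cycles by~\ref{para:AR}(a), so $F$ is a DG
submodule isomorphic to some $B^{\oplus r}$. The remaining basis elements of $P$ have
positive degrees. Adjoining them one at a time, in the order of $E$, gives a finite
filtration of $P/F$ by DG submodules whose quotients are of the form $\shift^jB$ with
$j\geq 1$. By~\ref{para:AR}(c) and~\ref{para:facts}(b), induction along this filtration
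shows that $\Hom_{\K(B)}(N,P/F)=0$. Hence $s$ factors through $F$, again
by~\ref{para:facts}(b). So $\id_N$ factors through $F\cong B^{\oplus r}$, which
gives~(ix).

(ix)$\implies$(vi): By~\ref{para:facts}(a), $N$ is a retract of $B^{\oplus r}$ in
$\K(B)$. By~\eqref{eq:Gamma}, the group $\Gamma^i$ is then a direct summand of
$$
\Hom_{\K(B)}(B^{\oplus r},N\otimes_BT^i)\cong\HH_0(N\otimes_BT^i)^{\oplus r}.
$$
This vanishes for $i\geq 1$, because $N\otimes_BT^i$ is zero in degrees less than $i$.

(v)$\implies$(vii): A finite generating set of $\Gamma$ lies in
$\Gamma^0\oplus\cdots\oplus\Gamma^{i-1}$ for some $i\geq 1$. This sum is a right
$\Gamma^0$-submodule, so it equals $\Gamma$. Thus $\Gamma^i=0$.

The remaining implications are immediate, since $\Gamma$ is a non-negatively graded
ring, $\omega_N^i\in\Gamma^i$ for all $i\geq 1$, and (viii) says that $\Gamma^1=0$.
\end{proof}

Because the vanishing of Ext entered only in the passage from $P$ to $F$, the argument
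also explains what nilpotency of $\omega_N$ means without it.

\begin{cor}\label{cor:compact}
Assume that $B$ and $N$ are perfect over $A$ and that $N_j=0$ for $j\ll 0$. Then
$\omega_N$ is nilpotent if and only if $N$ is a direct summand in $\D(B)$ of a perfect
DG $B$-module.
\end{cor}

\begin{proof}
Necessity follows from Corollary~\ref{cor:retract}. Conversely, if $N$ is such a
summand, then by~\ref{para:facts}(a) it is a retract in $\K(B)$ of a DG module $L$ with
a finite semifree basis. For $n\gg 0$, the module $N\otimes_BT^n$ vanishes in the
degrees of these basis elements. Then $\Hom_{\K(B)}(L,N\otimes_BT^n)=0$, and so
$\Gamma^n=0$.
\end{proof}

We end with an example showing that condition~\ref{para:AR}(c) cannot be removed from
Theorem~\ref{thm:main}.

\begin{ex}
Let $A=k$ be a field, and let $B=k\oplus kx$ with $|x|=1$, $x^2=0$, and zero
differential. Let $N$ have a semifree basis $e_0,e_2$, in degrees $0$ and $2$, with
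$\partial e_0=0$ and $\partial e_2=e_0x$. Conditions (a) and (b) of~\ref{para:AR} hold.
By~\eqref{eq:formula} we have $w(e_0)=0$ and $w(e_2)\in e_0\otimes_BT^1$, so
$\omega_N^2=0$.

A DG module section of $\pi$ would send $e_0$ to $e_0\otimes 1$, and hence the boundary
$e_0x$ to $e_0\otimes x$. However, $(N\otimes_kB)_2$ is spanned by $e_2\otimes 1$ and
$e_0x\otimes x$, whose differentials are $e_0x\otimes 1$ and $0$. So $e_0\otimes x$ is
not a boundary, and $N$ is not na\"{\i}vely liftable to $k$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{ADS}
M.~Auslander, S.~Ding, and \O.~Solberg, \emph{Liftings and weak liftings of modules},
J. Algebra \textbf{156} (1993), 273--317.

\bibitem{AR}
M.~Auslander and I.~Reiten, \emph{On a generalized version of the Nakayama conjecture},
Proc. Amer. Math. Soc. \textbf{52} (1975), 69--74.

\bibitem{B}
R.-O. Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Math.
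Surveys Monogr., vol. 262, Amer. Math. Soc., Providence, RI, 2021.

\bibitem{CW}
X.-W. Chen and Z.~Wang, \emph{The dg Leavitt algebra, singular Yoneda category and
singularity category}, with an appendix by B.~Keller and Y.~Wang, arXiv:2109.11278.

\bibitem{CQ}
J.~Cuntz and D.~Quillen, \emph{Algebra extensions and nonsingularity}, J. Amer. Math.
Soc. \textbf{8} (1995), 251--289.

\bibitem{FHT}
Y.~F\'elix, S.~Halperin, and J.-C. Thomas, \emph{Rational homotopy theory}, Grad. Texts
in Math., vol. 205, Springer, New York, 2001.

\bibitem{K}
B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27}
(1994), 63--102.

\bibitem{NOYj}
S.~Nasseh, M.~Ono, and Y.~Yoshino, \emph{The theory of $j$-operators with application
to (weak) liftings of DG modules}, arXiv:2011.15032.

\bibitem{NOYnaive}
S.~Nasseh, M.~Ono, and Y.~Yoshino, \emph{Na\"{\i}ve liftings of DG modules}, Math. Z.
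\textbf{301} (2022), 1191--1210.

\bibitem{NOYres}
S.~Nasseh, M.~Ono, and Y.~Yoshino, \emph{On the semifree resolutions of DG algebras
over the enveloping DG algebras}, Comm. Algebra \textbf{52} (2024), 657--667.

\bibitem{NOYobs}
S.~Nasseh, M.~Ono, and Y.~Yoshino, \emph{Obstruction to na\"{\i}ve liftability of DG
modules}, J. Commut. Algebra \textbf{16} (2024), 459--475.

\bibitem{NOY}
S.~Nasseh, M.~Ono, and Y.~Yoshino, \emph{Diagonal tensor algebra and na\"{\i}ve
liftings}, J. Pure Appl. Algebra \textbf{229} (2025), no.~1, 107808. Statement numbers
refer to arXiv:2309.05293.

\bibitem{NOYconn}
S.~Nasseh, M.~Ono, and Y.~Yoshino, \emph{Connections and na\"{\i}ve lifting of DG
modules}, arXiv:2601.12550.

\bibitem{NS}
S.~Nasseh and S.~Sather-Wagstaff, \emph{Liftings and quasi-liftings of DG modules},
J. Algebra \textbf{373} (2013), 162--182.

\bibitem{N}
A.~Neeman, \emph{The connection between the $K$-theory localization theorem of
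Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 547--566.

\bibitem{Y}
Y.~Yoshino, \emph{The theory of L-complexes and weak liftings of complexes}, J. Algebra
\textbf{188} (1997), 144--183.

\end{thebibliography}

\end{document}
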